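# Superlimit Models in Tame Abstract Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak K$ be a tame abstract elementary class with a monster model. We prove in ZFC that a superlimit model in one cardinal $\lambda$ above the first Hanf number makes $\mathfrak K$ stable. It also excludes chains of large models along which a type splits at every step. If splitting is weakly continuous, or if $\lambda$ satisfies a cardinal arithmetic condition, then $\mathfrak K$ is superstable and has superlimit models in all large cardinals. Stability in $\lambda$ is not assumed.

## Annotated Content

**§0 Introduction**

[We describe the problem, earlier work, the theorem, and the case left open.]

**§1 The Framework**

[We list the quoted facts and define systems of models and patterns.]

**§2 Covering and the Order Property**

[Sequences in a superlimit model are covered by few saturated submodels. Hence the order property fails and $\mathfrak K$ is stable.]

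**§3 Averages and E.M. Models**

[By naming automorphisms we show that a nonalgebraic type over a very saturated model is the average of the skeleton of an E.M. model.]

**§4 A Tree of Superlimit Models**

[From a splitting chain we build a presentation of the superlimit model indexed by branches of a tree.]

**§5 Splitting and the Superlimit Spectrum**

[This presentation contradicts §2. We deduce the theorem.]

## §0 Introduction

Our subject is the class
$$\mathrm{SL}_{\mathfrak K}=\{\lambda:\mathfrak K\text{ has a superlimit model of cardinality }\lambda\}.$$

**0.1 Definition.** $M^*\in K_\lambda$ is *superlimit* if:

(a) every $M\in K_\lambda$ has a $\le_{\mathfrak K}$-embedding onto a proper submodel of $M^*$;

(b) the union of any $\le_{\mathfrak K}$-increasing chain of length $<\lambda^+$ of models isomorphic to $M^*$ is isomorphic to $M^*$.

The notion comes from [Sh88]. Shelah asked what $\mathrm{SL}_{\mathfrak K}$ can be [Sh09, Question N.4.5], and he treated elementary classes in [Sh868].

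For tame classes with a monster model, Grossberg and Vasey [GV17] proved that a superlimit model in a large $\lambda$ gives superlimit models on a tail, *provided $\mathfrak K$ is stable in $\lambda$*. They asked whether this proviso is needed. Their characterization of superstability by superlimit models likewise assumes stability in some cardinal. Vasey [Va18] later added stability on a tail to their list of equivalent conditions.

The eventual categoricity theorem [OAI26] does not bear on the question. The class generated by a superlimit model in $\lambda$ is categorical in $\lambda$, but $\lambda$ is its Löwenheim–Skolem number.

Write $h(\nu)=\beth_{(2^\nu)^+}$, $H_1=h(LS(\mathfrak K))$ and $H_2=h(H_1)$. The terms concerning splitting are recalled in 5.2.

**0.2 Theorem.** *Let $\mathfrak K$ be an $LS(\mathfrak K)$-tame abstract elementary class with amalgamation, joint embedding and arbitrarily large models. Assume that $\mathfrak K$ has a superlimit model in some $\lambda\ge H_1$.*

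1. *For some $\theta<H_1$, $\mathfrak K$ is stable in every $\nu=\nu^\theta\ge\beth_2(\theta)$.*
2. *If $\mathfrak K$ is stable in $\nu>h(\lambda)$, then $K_\nu$ has no splitting $\omega$-chain.*
3. *If splitting is weakly continuous, then $\mathfrak K$ is superstable and has a superlimit model in every cardinal $\ge H_2$.*
4. *If $\lambda^\theta=\lambda$, then, with no continuity assumption, $\mathfrak K$ is superstable and has a superlimit model in every large enough cardinal.*

**0.3 Conclusion.** Let $\mathfrak K$ be tame with a monster model.

1. $\mathfrak K$ is superstable if and only if $\mathrm{SL}_{\mathfrak K}$ contains a tail of cardinals. No stability hypothesis is needed.
2. If splitting is weakly continuous, then either $\mathrm{SL}_{\mathfrak K}\subseteq H_1$ or $[H_2,\infty)\subseteq \mathrm{SL}_{\mathfrak K}$.

Weak continuity holds in every $(<\aleph_0)$-tame class [Va18]. So 0.3(2) settles the eventual behaviour of $\mathrm{SL}_{\mathfrak K}$ for homogeneous model theory and for universal classes with a monster model.

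We do not answer the question of [GV17] for all tame classes. The case that remains is $\lambda^\theta>\lambda$ together with a failure of weak continuity. There we obtain only 0.2(1) and 0.2(2).

The method is that of [Sh394], where the categoricity model is both saturated and an E.M. model, and the two descriptions are played against each other. A superlimit model is easily presented as an E.M. model. But when $\lambda^{LS(\mathfrak K)}>\lambda$ it is not evidently saturated to any degree. We replace saturation by a covering property, derived from the revised GCH theorem [Sh460].

From [Sh394] we take the counting argument for splitting (§3 there), strictly indiscernible sequences (§4), and the device of naming automorphisms before passing to indiscernibles (§8). Averages go back to Shelah; for tame classes see [BV17]. Ladder systems and pressing down are standard tools for unsuperstability, as in [GrSh238]. To our recollection, covering families of the kind in 1.5 are already used against limit models in [Sh868], and we claim no novelty for that idea. The main new steps are the tree construction 4.2, which needs neither compactness nor a large cardinal, and its use in 5.1.

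## §1 The Framework

**1.1 Hypothesis.**

(a) $\mathfrak K$ is an abstract elementary class with amalgamation, joint embedding and arbitrarily large models. We work in its monster model $\mathfrak C$. "Model" means $\le_{\mathfrak K}$-submodel of $\mathfrak C$, and $\le$ means $\le_{\mathfrak K}$.

(b) $\chi=LS(\mathfrak K)$, and $\mathfrak K$ is $\chi$-tame: distinct types of elements over a model differ over a submodel of cardinality $\le\chi$.

(c) $M^*$ is superlimit in $\lambda\ge H_1$. A *copy* is a model isomorphic to $M^*$.

**1.2 Convention.** We write $\bar a\equiv_A\bar a'$ if an automorphism of $\mathfrak C$ fixing $A$ maps $\bar a$ to $\bar a'$, and we omit $A$ when it is empty. A *$\chi$-tuple* is a sequence of length $\chi$; the concatenation of two is re-indexed as one. We use tameness in the following form: if $x\bar a\equiv y\bar a$ for all $\chi$-tuples $\bar a$ from a model $M$, then $x\equiv_M y$.

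**1.3 Fact** ([Sh394, §§0–2]).

1. If $M$ is $\nu^+$-saturated, $\nu\ge\chi$, $N\le M$, $N\le N'$ and $\|N'\|\le\nu$, then $N'$ embeds into $M$ over $N$.
2. An increasing $\omega$-sequence of types over an increasing $\omega$-chain of models has a common extension over the union.
3. There are a vocabulary $\tau_0\supseteq\tau(\mathfrak K)$ of cardinality $\chi$ and a set $\Gamma$ of quantifier-free types with the following properties. The members of $K$ are the reducts of the $\tau_0$-structures omitting $\Gamma$. Substructures of such structures are $\le_{\mathfrak K}$-submodels. Such an expansion of $M$ extends to one of any $N\ge M$.

**1.4 Fact** ([Bo17]). If $\mathfrak K$ is stable in $\mu=\mu^\chi$, then there are at most $\mu$ types of $\chi$-tuples over a model of cardinality $\mu$.

**1.5 Fact** ([Sh460]). Let $\beth_\omega(\nu)\le\lambda$. Then every large enough regular $\kappa<\beth_\omega(\nu)$ satisfies $\lambda^{[\kappa]}=\lambda$. That is, there is a family of $\lambda$ subsets of $\lambda$, each of size $\le\kappa$, such that every subset of $\lambda$ of size $\le\kappa$ is covered by fewer than $\kappa$ members of the family.

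**1.6 Claim.**

1. Every subset of $\mathfrak C$ of size $\le\lambda$ is contained in a copy.
2. The union of a directed family of at most $\lambda$ copies is a copy.

*Proof.* (1) Use 0.1(a) and the homogeneity of $\mathfrak C$.

(2) Argue by induction on the size of the family. An infinite directed set is the union of a chain of smaller directed subsets, so 0.1(b) applies. $\square_{1.6}$

**1.7 Definition.** Let $\nu\ge\chi$.

1. A *$\nu$-system* on a set $X$ assigns to each finite $s\subseteq X$ a model $E_s$ and a surjection $e_s:\nu\to E_s$, so that $s\subseteq t$ implies $E_s\le E_t$. For $Y\subseteq X$ let $E(Y)=\bigcup\{E_s:s\subseteq Y\text{ finite}\}$.
2. The *colour* of $s$ is the isomorphism type of $E_s$ with all the elements $e_u(i)$, for $u\subseteq s$ and $i<\nu$, named. Colours of different finite sets are compared along a given bijection between them. There are at most $2^\nu$ colours.
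3. A *pattern* over a set $\Sigma$ of *sorts* gives, for each linear order $J$, a $\nu$-system on $\Sigma\times J$, determined up to isomorphism. We require that colours are preserved by every injection which preserves sorts and preserves the order within each sort.

A colour-preserving injection of index sets induces an embedding of the corresponding models, and this extends to an automorphism of $\mathfrak C$. The colour of $s$ determines the types of all tuples from $E_s$. An assignment of colours to the finite subsets of a set which is coherent under restriction is realized by a system: take the direct limit.

**1.8 Claim.** Let $|\Sigma|\le\nu$. Suppose that for every $\zeta<h(\nu)$ we are given a $\nu$-system on $\Sigma\times\zeta$. Then there is a pattern over $\Sigma$ such that each of its finite sets has the colour of a finite set, with the same sorts and the same order within sorts, in one of the given systems.

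*Proof.* This is Morley's method [Mo65]. Label each finite $u\subseteq\zeta$ by the family of the colours of all finite subsets of $\Sigma\times u$. There are at most $2^\nu$ labels. By the Erdős–Rado theorem and $\mathrm{cf}(h(\nu))>2^\nu$, there are labels $c_m$, for $m<\omega$, such that for every $m$ some $m$-element subset of some $\zeta$ has all its $k$-element subsets labelled $c_k$, for all $k\le m$.

Now order $\Sigma$ linearly, and order $\Sigma\times J$ lexicographically. For an $m$-element $s\subseteq\Sigma\times J$, attach to its $i$-th member its own sort and the $i$-th index of such an $m$-element set, and read off the colour from $c_m$. $\square_{1.8}$

## §2 Covering and the Order Property

**2.1 Claim.** Let $\kappa\ge\chi$ be regular, with $2^\kappa\le\lambda$ and $\lambda^{[\kappa]}=\lambda$. Let $M$ be a copy, and let $x_\alpha,y_\alpha\in M$ for $\alpha<\kappa$. Then $\kappa$ is the union of fewer than $\kappa$ sets $W$, for each of which some $\kappa^+$-saturated $N\le M$ contains $\{x_\alpha,y_\alpha:\alpha\in W\}$.

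*Proof.* The assertion is invariant under isomorphism, so it suffices to construct one copy which satisfies it.

Choose an increasing chain of copies $M_i$, for $i<\kappa^+$. Given $M_i$, fix a family $\mathcal P_i$ of subsets of $M_i\times M_i$ as in 1.5. For each member of $\mathcal P_i$ choose a $\kappa^+$-saturated model of size $\le 2^\kappa$ containing the coordinates of its pairs. By 1.6(1), let $M_{i+1}$ contain $M_i$ and all these models.

The union of the chain is a copy. Any $\kappa$ pairs from it lie in one $M_i\times M_i$, and so are covered by fewer than $\kappa$ members of $\mathcal P_i$. $\square_{2.1}$

**2.2 Definition.** $\mathfrak K$ has the *order property of length $\zeta$* if there are elements $x_i$ and $\chi$-tuples $\bar a_i$, for $i<\zeta$, such that
$$i<j\le k\ \Longrightarrow\ x_i\bar a_j\not\equiv x_k\bar a_j .$$

**2.3 Claim.** For some cardinal $\theta$ with $\chi\le\theta<H_1$, $\mathfrak K$ does not have the order property of length $\theta$.

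*Proof.* Suppose not. Put $x_i$ and $\bar a_i$ at fixed coordinates of $e_{\{i\}}$, and apply 1.8 with one sort and $\nu=\chi$. We get the order property of every length.

Apply 1.8 again, now with $\nu=\lambda$ and with systems of copies, which exist by 1.6(1). We get a pattern of copies whose points $t$ carry $x_t$ and $\bar a_t$ satisfying the condition in 2.2.

By 1.5 choose a regular $\kappa>\chi$ as in 2.1. Realize the pattern on the order
$$J=\{\alpha:\alpha<\kappa\}+\{*\}+\{\alpha':\alpha<\kappa\},$$
where the last part is ordered in reverse. By 1.6(2), $M=E(J\setminus\{*\})$ is a copy. By 2.1 there are $W\subseteq\kappa$ of size $\kappa$ and a $\kappa^+$-saturated $N\le M$ containing $x_\alpha$ and $x_{\alpha'}$ for all $\alpha\in W$.

Choose $\bar a$ in $N$ conjugate to $\bar a_*$ over these elements. Then $x_\alpha\bar a\not\equiv x_{\alpha'}\bar a$ for all $\alpha\in W$.

However, $\bar a$ lies in $E(u)$ for some $u\subseteq J\setminus\{*\}$ of size $\le\chi$. For large $\alpha\in W$, the points $\alpha$ and $\alpha'$ lie in the same cut of $u$. Hence $x_\alpha\equiv_{E(u)}x_{\alpha'}$, a contradiction. $\square_{2.3}$

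Tameness has not been used so far.

**2.4 Notation.** Fix $\theta$ as in 2.3. Put $\mu=\beth_2(\theta)$ and $\Lambda=h(\lambda)$. Then $\mu^\theta=\mu$, $\beth_\omega(\mu)<H_1\le\lambda$, and $\Lambda^\chi=\Lambda\ge h(\mu^+)$.

**2.5 Claim.**

1. Let $M$ be $\theta^+$-saturated and $b\in\mathfrak C$. There is $N\le M$ of size $\le\theta$ such that, for all $\chi$-tuples $\bar a,\bar a'$ from $M$,
$$\bar a\equiv_N\bar a'\ \Longrightarrow\ b\bar a\equiv b\bar a'.$$
2. $\mathfrak K$ is stable in every $\nu=\nu^\theta\ge\mu$.

*Proof.* (1) Suppose not. For $i<\theta$ choose increasing $N_i\le M$ of size $\le\theta$, tuples $\bar a_i\equiv_{N_i}\bar a_i'$ from $M$ with $b\bar a_i\not\equiv b\bar a'_i$, and $x_i\in M$ conjugate to $b$ over $N_i\bar a_i\bar a_i'$. Let $N_{i+1}$ contain $x_i$, $\bar a_i$ and $\bar a_i'$.

If $i<j$, then $x_i\bar a_j\equiv x_i\bar a_j'$. If $k\ge j$, then $x_k\bar a_j\not\equiv x_k\bar a'_j$. So the elements $x_i$ and the tuples $\bar a_i\bar a'_i$ contradict 2.3.

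(2) Every model of size $\nu$ extends to a $\theta^+$-saturated $M$ of size $\nu$, so it suffices to count types over such an $M$. By tameness, $\mathrm{tp}(b/M)$ is determined by a model $N$ as in (1) together with the function sending the type of $\bar a$ over $N$ to the type of $b\bar a$. There are $\nu$ choices for $N$, and at most $2^{2^\theta}=\mu$ choices for the function. $\square_{2.5}$

This proves 0.2(1).

## §3 Averages and E.M. Models

**3.1 Claim.** Let $\langle Y_i:i<\mu^+\rangle$ be an increasing chain of models. Let $x_i,y_i\in Y_{i+1}$ satisfy $x_i\equiv_{Y_i}y_i$. Then for every $\chi$-tuple $\bar a$ there is $i$ with $x_i\bar a\equiv y_i\bar a$.

*Proof.* Suppose that $\bar a$ is a counterexample. We may assume the chain is continuous. Let $\sigma\le\mu$ be least with $2^\sigma>\mu$.

For $i\le\sigma$ and $\eta\in{}^i2$ we choose embeddings $h_\eta:Y_i\to\mathfrak C$, increasing with $\eta$, taking unions at limits. Given $h_\eta$, extend it to an automorphism $g$. Choose an automorphism $f$ fixing $Y_i$ with $f(y_i)=x_i$. Put
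$$h_{\eta^\frown0}=g\restriction Y_{i+1},\qquad h_{\eta^\frown1}=gf\restriction Y_{i+1},\qquad d_\eta=g(x_i).$$

For $\eta\in{}^\sigma2$, let $\bar a_\eta$ be the image of $\bar a$ under an automorphism extending $h_\eta$. Then $d_{\eta\restriction i}\bar a_\eta$ has the type of $x_i\bar a$ if $\eta(i)=0$, and the type of $y_i\bar a$ if $\eta(i)=1$.

So the $\bar a_\eta$ have $2^\sigma>\mu$ distinct types over a model of size $\mu$ containing all the $d$'s. This contradicts 1.4 and 2.5(2). $\square_{3.1}$

**3.2 Definition.** A sequence $\bar x=\langle x_i:i<\mu^+\rangle$ is *free* if there is an increasing chain of models $Y_i$ such that $x_i\in Y_{i+1}$ and $x_j\equiv_{Y_i}x_i$ for all $j\ge i$.

For a free $\bar x$ and a $\chi$-tuple $\bar a$, the type of $x_i\bar a$ is eventually constant. We call its eventual value $\mathrm{Av}(\bar x,\bar a)$.

[Why is it eventually constant? Otherwise there are $i_\xi<j_\xi<i_{\xi+1}$, for $\xi<\mu^+$, with $x_{i_\xi}\bar a\not\equiv x_{j_\xi}\bar a$. This contradicts 3.1 for the chain $\langle Y_{i_\xi}\rangle$.]

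Below, $\Psi$ is an E.M. blueprint for $\mathfrak K$, proper for linear orders. We write $EM(J,\Psi)$ for the $\tau(\mathfrak K)$-reduct of its model, and $\langle y_t:t\in J\rangle$ for the skeleton. A monotone $\mu^+$-sequence from the skeleton is free, as witnessed by the E.M. models over its initial segments.

**3.3 Claim.** Let $\delta\ge\mu^+$ be an ordinal, let $EM(\delta,\Psi)\le\mathfrak C$, and let $\bar y=\langle y_t:t<\mu^+\rangle$. For every $\chi$-tuple $\bar a$, all but at most $\mu$ of the $t<\delta$ satisfy $\mathrm{tp}(y_t\bar a)=\mathrm{Av}(\bar y,\bar a)$.

*Proof.* Extend the order by a decreasing sequence $\langle u_i:i<\mu^+\rangle$ lying above $\delta$, and extend the E.M. model accordingly.

Let $\langle t_i:i<\mu^+\rangle$ be any increasing sequence in $\delta$. Then $y_{t_i}$ and $y_{u_i}$ have the same type over $EM(\{t_j,u_j:j<i\},\Psi)$. By 3.1, applied to tails, $\langle y_{t_i}\rangle$ and $\langle y_{u_i}\rangle$ have the same averages.

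Hence all increasing $\mu^+$-sequences from $\delta$ have the same averages as $\bar y$. So the exceptional $t$'s cannot contain such a sequence. $\square_{3.3}$

**3.4 Lemma.** Let $M$ be $\Lambda^+$-saturated and $b\notin M$. There are a blueprint $\Psi$ of size $\le\mu^+$ and a realization $EM(\mu^+,\Psi)\le M$ whose skeleton $\bar y$ satisfies
$$\mathrm{Av}(\bar y,\bar a)=\mathrm{tp}(b\bar a)\quad\text{for every $\chi$-tuple $\bar a$ from }M.$$

*Proof.* Take $N$ from 2.5(1), and expand $M$ as in 1.3(3). For $j<\Lambda+\mu^+$ choose $Y_j\le M$ and $b_j$ so that:

- the $Y_j$ form an increasing continuous chain of $\tau_0$-substructures of size $\le\Lambda$, with $N\le Y_0$;
- $b_j\in Y_{j+1}$ and $b_j\equiv_{Y_j}b$.

The $b_j$ are distinct, since $b\notin M$. Put $\bar x=\langle b_i:i<\mu^+\rangle$ and $\bar d=\langle b_{\Lambda+i}:i<\mu^+\rangle$. Both sequences are free.

*Stage A: on tuples $\bar a$ from $M$, both $\bar x$ and $\bar d$ have average $\mathrm{tp}(b\bar a)$.*

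Suppose this fails for $\bar a$. Pass to a tail of the offending sequence and rename it. We get $z_i$, for $i<\theta$, and a continuous chain $N\le Z_i\le M$ of models of size $\le\Lambda$, with
$$z_i\in Z_{i+1},\qquad z_i\equiv_{Z_i}b,\qquad z_i\bar a\not\equiv b\bar a .$$

Fix $j<\theta$. We construct an embedding $h:\bigcup_iZ_i\to M$ which is the identity on $Z_j$ and satisfies $h(z_i)\bar a\equiv b\bar a$ for all $i\ge j$.

Suppose $h$ is defined on $Z_i$, and extend it to an automorphism $\hat h$. For every $\chi$-tuple $\bar c$ from $Z_i$, the choice of $N$ gives
$$\hat h(z_i)h(\bar c)\equiv z_i\bar c\equiv b\bar c\equiv b\,h(\bar c).$$
By tameness, $\hat h(z_i)\equiv_{h(Z_i)}b$. Choose $z\in M$ conjugate to $b$ over $h(Z_i)\bar a$. By 1.3(1), $h$ extends to an embedding of $Z_{i+1}$ into $M$ sending $z_i$ to $z$. At limits take unions.

Let $\bar a_j$ be the preimage of $\bar a$ under an automorphism extending the final $h$. Then $z_i\bar a_j\not\equiv b\bar a$ for $i<j$, while $z_k\bar a_j\equiv b\bar a$ for $k\ge j$. As $j$ varies, this contradicts 2.3.

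Any $\chi$-tuple can be moved into $M$ over $\bar x\bar d$. Therefore $\bar x$ and $\bar d$ have the same average on *all* $\chi$-tuples.

*Stage B: naming automorphisms.*

For $\mu^+\le j<\Lambda$ and $i<\mu^+$, choose an automorphism $g_{j,i}$ of $\mathfrak C$ which fixes $Y_j$ and sends $b_j$ to $d_i=b_{\Lambda+i}$. Let $M^+\ge M$ be closed under all the $g_{j,i}^{\pm1}$.

Extend the $\tau_0$-expansion to $M^+$. Add constants for the members of $\bar x$ and $\bar d$. Add binary functions $G_i,G_i'$ with $G_i(b_j,-)=g_{j,i}$ and $G_i'(b_j,-)=g_{j,i}^{-1}$. The resulting vocabulary has size $\mu^+$.

Since $\Lambda\ge h(\mu^+)$, Morley's method gives a blueprint $\Psi$ in which the quantifier-free type of each finite increasing tuple from the skeleton is realized by an increasing tuple from $\langle b_j:\mu^+\le j<\Lambda\rangle$. Realize $EM(\mu^+,\Psi)$ in $\mathfrak C$ with the constants interpreted as themselves.

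Let $P_t$ be the $\tau_0$-hull of $\bar x\cup\{y_s:s<t\}$. Then $G_i(y_t,-)$ is a $\tau(\mathfrak K)$-automorphism of $EM(\mu^+,\Psi)$ which fixes $P_t$ and sends $y_t$ to $d_i$. Indeed, each instance of this assertion concerns finitely many terms and holds in $M^+$.

So $y_t\equiv_{P_t}d_i$ for every $i$. By Stage A,

$(*)$ $\quad\mathrm{tp}(y_t\bar c)=\mathrm{Av}(\bar x,\bar c)$ for every $\chi$-tuple $\bar c$ from $P_t$.

*Stage C: $\bar y$ and $\bar x$ have the same averages.*

Fix a $\chi$-tuple $\bar a$. Choose increasing models $Q_t\le P_t$ of size $\le\mu$, and indices $i_t<\mu^+$, as follows. Take $i_t$ so large that $b_{i_t}$ has the average type of $\bar x$ with $\bar a$ and with every $\chi$-tuple from $Q_t$. This is possible because $\mu^\chi=\mu$. Let $Q_{t+1}$ contain $b_{i_t}$ and $y_t$.

By $(*)$ and tameness, $b_{i_t}\equiv_{Q_t}y_t$. Applying 3.1 to a tail gives $\mathrm{Av}(\bar y,\bar a)=\mathrm{Av}(\bar x,\bar a)$.

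Finally, move $EM(\mu^+,\Psi)$ into $M$ by an automorphism fixing $\bar x$. The averages are unchanged, and Stage A completes the proof. $\square_{3.4}$

## §4 A Tree of Superlimit Models

The following hypothesis will be refuted in 5.1.

**4.1 Hypothesis.** $\langle M_n:n<\omega\rangle$ is an increasing chain of $\Lambda^+$-saturated models, $b\in\mathfrak C$, and $\bar a_n$ is a $\chi$-tuple from $M_{n+1}$. Writing $r_n=\mathrm{tp}(b\bar a_n)$, no $c\in M_n$ satisfies $\mathrm{tp}(c\bar a_n)=r_n$.

In particular $b\notin M_n$. Fix $\Psi_n$ and $EM(\mu^+,\Psi_n)\le M_n$ as in 3.4, and call the skeleton $\bar y^n$.

**4.2 Lemma.** Assume 4.1, and let $\kappa\le\lambda$ be infinite. There are a $\lambda$-system of copies on ${}^\omega\kappa$, elements $b_\eta\in E_{\{\eta\}}$, and $\chi$-tuples $\bar a_\rho$ for $\rho\in{}^{<\omega}\kappa$, such that for each $\rho$ of length $n$:

(α) if $\rho\lhd\eta$, then $\mathrm{tp}(b_\eta\bar a_\rho)=r_n$;

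(β) no $c\in D(\rho)$ satisfies $\mathrm{tp}(c\bar a_\rho)=r_n$.

Here $D(\rho)$ is the union of the $E_s$ over those finite $s$ whose members have restrictions to $n$ that are pairwise distinct and different from $\rho$.

*Proof.* A *front* is a set $F\subseteq{}^{<\omega}\kappa$ containing exactly one initial segment of each $\eta\in{}^\omega\kappa$. In every system put $b_x=e_{\{x\}}(0)$.

Call a pattern of copies over a front $F$ *good* if, for every $\rho\in F$, the sequence $\langle b_{(\rho,t)}:t<\mu^+\rangle$ has the same type as $\bar y^{\ell g(\rho)}$.

*Stage A: the first pattern.*

For each $\zeta<\Lambda$ take $EM(\zeta,\Psi_0)$. Choose a system of copies on $\zeta$ in which $b_j$ is the $j$-th skeleton element. For $|v|\ge2$, require that $E_v$ contain $EM(v,\Psi_0)$, with the values of the terms listed at prescribed coordinates of $e_v$.

Apply 1.8. In a realization of the resulting pattern on $\mu^+$, the prescribed coordinates give compatible $\le_{\mathfrak K}$-embeddings of the models $EM(v,\Psi_0)$. Their union embeds $EM(\mu^+,\Psi_0)$ and sends $y_t$ to $b_t$. So this pattern is good over $\{\langle\rangle\}$.

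*Stage B: splitting one sort.*

Let a good pattern over $F$ be given, and let $\rho\in F$ have length $n$. Put
$$F'=(F\setminus\{\rho\})\cup\{\rho^\frown\alpha:\alpha<\kappa\},$$
and call the sorts $\rho^\frown\alpha$ *new*. We find a good pattern over $F'$ satisfying the following.

(a) A finite set with at most one point of a new sort has the colour it had in the old pattern, that point being replaced by a point of sort $\rho$.

(b) For distinct points $x,x'$ of new sorts, the first $\chi$ entries of $e_{\{x,x'\}}$ form a tuple $\bar a$ which does not depend on the pair. We have $\mathrm{tp}(b_x\bar a)=r_n$ for every such $x$. If $u$ has no point of a new sort, then no $c\in E_u$ has $\mathrm{tp}(c\bar a)=r_n$.

Fix $\zeta$ with $\mu^+\le\zeta<\Lambda$, and realize the old pattern on $F\times\zeta$. Let
$$Z=E\big((F\setminus\{\rho\})\times\zeta\big),\qquad x=(\rho,0).$$
By goodness we may move the system so that $\langle b_{(\rho,t)}:t<\mu^+\rangle=\bar y^n$. By 1.3(1) we may move it again, over $EM(\mu^+,\Psi_n)$, so that $Z\le M_n$.

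All the $b_{(\rho,t)}$ have the same type over $Z$, by the definition of a pattern. So for each $\chi$-tuple $\bar c$ from $Z$,
$$\mathrm{tp}(b_x\bar c)=\mathrm{Av}(\bar y^n,\bar c)=\mathrm{tp}(b\bar c).$$
By tameness, $b_x\equiv_Zb$.

Let $Z^+\le M_{n+1}$ have size $\le\Lambda$ and contain $Z\cup\bar a_n$. Extend $EM(\mu^+,\Psi_{n+1})$ to $EM(\Lambda^+,\Psi_{n+1})$. There are at most $\Lambda$ many $\chi$-tuples in $Z^+$. So by 3.3 and tameness, all but at most $\Lambda$ of the skeleton elements are conjugate to $b$ over $Z^+$.

Choose an increasing sequence $\langle y_j:j<\zeta\rangle$ of such skeleton elements. For each $j$ choose an automorphism $h_j$ fixing $Z$ with $h_j(b_x)=y_j$.

We define a system on $\big((F\setminus\{\rho\})\cup\{*\}\big)\times\zeta$. Below, $u$ is a finite set of points of the old sorts, and $v$ is a finite set of points of sort $*$, identified with a subset of $\zeta$.

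- Keep $E_u$ and $e_u$.
- Put $E_{u\cup\{j\}}=h_j(E_{u\cup\{x\}})$ and $e_{u\cup\{j\}}=h_j\circ e_{u\cup\{x\}}$. This model extends $E_u$, since $h_j$ fixes $Z$.
- For $|v|\ge2$, by induction on $|u\cup v|$, let $E_{u\cup v}$ be a copy containing the models of all proper subsets, the tuple $\bar a_n$, and the $\Psi_{n+1}$-hull of $\{y_j:j\in v\}$. When $u=\emptyset$, list $\bar a_n$ first, and list the values of the terms at prescribed coordinates.

This system satisfies (a), with $*$ as its only new sort. It satisfies (b) with $\bar a=\bar a_n$, because $y_j\equiv_{Z^+}b$ and $Z\le M_n$.

Conditions (a) and (b) concern only the colours of finite sets. So they hold in the pattern which 1.8 extracts from these systems. As in Stage A, the first $\mu^+$ elements of sort $*$ have the type of $\bar y^{n+1}$. The sequences of the other sorts keep their types, by (a).

Finally, realize the sort $*$ on $\kappa\times J$, ordered lexicographically, and give the sort $\rho^\frown\alpha$ to $\{\alpha\}\times J$. This is the required pattern over $F'$.

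*Stage C: the iteration.*

Well-order ${}^{<\omega}\kappa$ so that shorter nodes come first, and apply Stage B to the nodes in this order. At each stage the current front consists of the untreated nodes all of whose proper initial segments have been treated.

At a limit stage, each finite subset of the current front is contained in all sufficiently late earlier fronts. By (a), the earlier patterns agree on these sorts. They therefore define a good pattern over the current front.

Say that a front *separates* a finite $s\subseteq{}^\omega\kappa$ if distinct members of $s$ have distinct initial segments in it. Every finite $s$ is separated at some stage. Give $s$ the colour of a set having one point in each of the corresponding sorts. By (a) and induction on the stages, this colour does not depend on the stage. The assignment is coherent under restriction, so it is realized by a system of copies on ${}^\omega\kappa$.

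For $\eta,\eta'$ splitting exactly at $\rho$, let $\bar a_\rho$ be the first $\chi$ entries of $e_{\{\eta,\eta'\}}$. By (b), two such pairs give the same tuple if their four members pass through distinct successors of $\rho$. Any two pairs can be compared in this way with a third. So $\bar a_\rho$ is well defined.

Clause (α) now follows from (b). For (β), let $s$ be as in the definition of $D(\rho)$. The front reached just after treating $\rho$ consists of nodes of lengths $n$ and $n+1$. Hence it separates $s\cup\{\eta,\eta'\}$, and no member of $s$ belongs to a new sort. Apply (b) again. $\square_{4.2}$

## §5 Splitting and the Superlimit Spectrum

**5.1 Main Claim.** Hypothesis 4.1 is impossible.

*Proof.* Assume 4.1. By 1.5 choose $\nu$ with $\mu\le\nu<\beth_\omega(\mu)$ such that $\kappa=(2^\nu)^+$ satisfies $\lambda^{[\kappa]}=\lambda$. Call a model *small* if its size is $<\kappa$. By 2.5(2), there are fewer than $\kappa$ types over a small model. Also $\mu^+<\kappa$.

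Take the system of 4.2. For each $\delta<\kappa$ of cofinality $\omega$, choose an increasing $\eta_\delta\in{}^\omega\kappa$ with supremum $\delta$. Let $B$ be the set of these branches, and write $b_\delta=b_{\eta_\delta}$.

By 1.6(2), $E(B)$ is a copy. By 2.1 and the $\kappa$-completeness of the nonstationary ideal, there are a stationary set $S_0$ and a $\kappa^+$-saturated $N\le E(B)$ containing $b_\delta$ for all $\delta\in S_0$.

A *position* is a triple $(\rho,S,Y)$ such that:

- $S\subseteq S_0$ is stationary, and $\rho\lhd\eta_\delta$ for all $\delta\in S$;
- $Y\le N$ is small;
- all the $b_\delta$, for $\delta\in S$, have the same type over $Y$. We call this the *type of the position*.

We extend a position by lengthening $\rho$, shrinking $S$ and enlarging $Y$. Positions exist, since there are fewer than $\kappa$ types over a small model. For the same reason:

$(*)_1$ If $(\rho,S,Y)$ is a position and $Y\le Y'\le N$ is small, then $(\rho,S',Y')$ is a position for some $S'\subseteq S$.

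$(*)_2$ For every $\beta<\kappa$, every position has an extension whose node is strictly longer and has a coordinate above $\beta$.

[Why? For $\delta\in S$ above $\beta$, choose $m\ge\ell g(\rho)$ with $\eta_\delta(m)>\beta$. Fix $m$ on a stationary set. Then fix $\eta_\delta\restriction(m+1)$ by Fodor's lemma.]

$(*)_3$ Every position $(\rho,S,Y)$ has an extension $(\rho,S',Y')$ whose type is not realized in $N\cap D(\rho)$.

[Why? Suppose not. We choose an increasing chain of small $Y_i\le N$, for $i<\mu^+$, starting with $Y$. Given $Y_i$, use $(*)_1$ to find a position $(\rho,S_i',Y_i)$ with $S_i'\subseteq S$. Let $x_i=b_\delta$ for some $\delta\in S_i'$. Let $c_i\in N\cap D(\rho)$ realize the type of this position. Let $Y_{i+1}$ contain $x_i$ and $c_i$.

By 3.1 there is $i$ with $c_i\bar a_\rho\equiv x_i\bar a_\rho$. By 4.2(α) this type is $r_{\ell g(\rho)}$, which contradicts 4.2(β).]

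By $(*)_2$, the coordinates of the nodes of positions are unbounded in $\kappa$. So these nodes do not all lie on one branch. Choose two positions with incomparable nodes.

Extend both positions in $\omega$ rounds. In each round apply $(*)_3$ to each, and then apply $(*)_2$ to each, with $\beta$ above all coordinates used so far on either side. We obtain two distinct branches with the same supremum. At most one of them is in $B$. Let $\eta\notin B$ be one of the two, and let $(\rho_m,S_m',Y_m)$, for $m<\omega$, be its positions at the starts of the rounds.

The types of these positions form an increasing sequence. By 1.3(2) and the saturation of $N$, some $c\in N$ realizes all of them.

Choose a finite $s\subseteq B$ with $c\in E_s$. Since $\eta\notin s$, for large $m$ the restrictions of the members of $s$ to $\ell g(\rho_m)$ are pairwise distinct and different from $\rho_m$. Thus $c\in N\cap D(\rho_m)$. But $c$ realizes the type chosen by $(*)_3$ in round $m$, a contradiction. $\square_{5.1}$

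**5.2 Definition** ([Sh394, §3], [GV17], [Va18]).

1. $p\in\mathcal S(M)$ *$\nu$-splits* over $N\le M$ if there are $N_1,N_2$ of size $\le\nu$ between $N$ and $M$, and an isomorphism $f:N_1\to N_2$ over $N$, with $f(p\restriction N_1)\ne p\restriction N_2$.
2. A *universal chain* in $K_\nu$ is an increasing continuous chain $\langle M_i:i\le\delta\rangle$ in $K_\nu$, with $\delta$ a limit ordinal, in which each $M_{i+1}$ is universal over $M_i$.
3. A *splitting $\omega$-chain* is a universal chain with $\delta=\omega$, together with $p\in\mathcal S(M_\omega)$ such that $p\restriction M_{n+1}$ $\nu$-splits over $M_n$ for every $n$.
4. $\mathfrak K$ is *superstable in $\nu$* if it is stable in $\nu$ and, for every universal chain in $K_\nu$, each $p\in\mathcal S(M_\delta)$ does not $\nu$-split over some $M_i$ with $i<\delta$. It is *superstable* if this holds for some $\nu$.
5. *Splitting is weakly continuous* if the following holds for every stability cardinal $\nu$, every universal chain in $K_\nu$ and every $p\in\mathcal S(M_\delta)$. If no $p\restriction M_i$ with $i<\delta$ $\nu$-splits over $M_0$, then $p$ does not $\nu$-split over $M_0$.

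**5.3 Fact.** Assume 1.1(a),(b).

1. [Va18] If $\mathfrak K$ is stable in some cardinal, then its first stability cardinal $\lambda(\mathfrak K)$ is below $H_1$.
2. [Va18] Suppose splitting is weakly continuous. If $\mathfrak K$ is stable in $\nu$ and $K_\nu$ has no splitting $\omega$-chain, then $\mathfrak K$ is superstable in $\nu$. In that case it is also superstable in some cardinal below $h(\lambda(\mathfrak K))$.
3. [GV17] If $\mathfrak K$ is superstable in some $\nu<H_1$, then it has a superlimit model in every cardinal $\ge H_1$.
4. [GV17] If $\mathfrak K$ is stable in $\nu\ge H_1$ and has a superlimit model in $\nu$, then it is superstable in $\nu$.

Part (4) combines two statements of [GV17]. In a stability cardinal, a superlimit model is saturated and is a limit model of every length. And above a bound less than $H_1$, saturation of the limit models implies superstability.

**5.4 Proof of Theorem 0.2.** Part (1) is 2.5(2).

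(2) Let $\langle N_n:n\le\omega\rangle$ and $p=\mathrm{tp}(b/N_\omega)$ be a splitting $\omega$-chain in $K_\nu$, where $\nu>\Lambda$ is a stability cardinal.

By stability, $N_{2n}$ has a $\Lambda^+$-saturated extension of size $\nu$. By universality we may take it to be a model $M_n$ with $N_{2n}\le M_n\le N_{2n+1}$.

The type $p\restriction N_{2n+2}$ splits over $N_{2n+1}$. So by tameness there are $\chi$-tuples $\bar c,\bar c'$ from $N_{2n+2}\le M_{n+1}$ with
$$\bar c\equiv_{N_{2n+1}}\bar c'\qquad\text{and}\qquad b\bar c\not\equiv b\bar c'.$$
Every $c\in M_n$ satisfies $c\bar c\equiv c\bar c'$. Hence $\bar a_n=\bar c\bar c'$ is as required in 4.1. This contradicts 5.1.

(3) By (1) there is a stability cardinal $\nu>\Lambda$. By (2) and 5.3(2), $\mathfrak K$ is superstable in some cardinal below $h(\lambda(\mathfrak K))$. By 5.3(1), $h(\lambda(\mathfrak K))\le H_2$. Now apply 5.3(3) to $\mathfrak K_{\ge\lambda(\mathfrak K)}$, which is tame in its Löwenheim–Skolem number $\lambda(\mathfrak K)$.

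(4) By (1), $\mathfrak K$ is stable in $\lambda$. By 5.3(4) it is superstable in $\lambda$. Apply 5.3(3) to $\mathfrak K_{\ge\lambda}$. $\square_{0.2}$

For 0.3(1), a tail of cardinals contains some $\lambda=\lambda^{H_1}$, so 0.2(4) gives superstability. The converse is 5.3(3), applied to $\mathfrak K_{\ge\nu}$ for a superstability cardinal $\nu$. Conclusion 0.3(2) restates 0.2(3).

**5.5 Question.** Can weak continuity be dropped from 0.2(3)?

By 0.2(2), a counterexample must contain a type over the union of a universal chain which splits over every member, although its restrictions to the members do not split over the first one. Our argument does not reach such a type, because $(*)_3$ excludes realizations one finite level at a time.
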